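# The sharp mixing rate for multivariate tail empirical processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilayi-Biakana, Kulik and Soulier proved a functional central limit theorem for the conditional tail empirical process of a β-mixing, extremally independent time series. We prove it under strong (α-) mixing, with a weaker rate condition, in any dimension. We show that the new rate condition is necessary as well as sufficient, even among β-mixing series. The method also gives Donsker's theorem for the ordinary multivariate empirical process under the sole condition $\sum_j\alpha(j)<\infty$, the endpoint of Rio's theorem.

## 1. Background and results

For σ-fields $\mathcal A,\mathcal B$, let $\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,B\in\mathcal B}|P(A\cap B)-P(A)P(B)|$. For a stationary sequence, $\alpha(j)$ is this coefficient between the past up to time $0$ and the future from time $j$. The coefficient $\beta(j)\ge\alpha(j)$ is the total variation distance between their joint law and the product of their laws. Weak convergence in $\ell^\infty$ is understood as in [12], with outer probabilities where needed.

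### Known results

Let $(X_j)$ be strictly stationary, with $\bar F(x)=P(|X_0|>x)$ regularly varying of index $-\tau<0$. By the *conditional extreme value (CEV) model* of [1] we mean the following two assumptions.

* Extremal independence: $P(|X_j|>x\mid |X_0|>x)\to0$ for every $j\neq0$.
* For every $h$, given $|X_0|>x$, the vector $(X_0/x,X_1/b_1(x),\dots,X_h/b_h(x))$ has a nondegenerate limit law. Here $b_h$ is regularly varying of index $\kappa_h$.

Let $\Psi_h$ be the limiting distribution function of the last coordinate, and put $\mu(s,y)=s^{-\tau}\Psi_h(s^{-\kappa_h}y)$. Fix $s_0\in(0,1)$, and let $u_n\to\infty$ with $k=n\bar F(u_n)\to\infty$. For $s\ge s_0$ and $y\in(-\infty,\infty]$, set
$$
\mathbb I_n(s,y)=\frac1{\sqrt k}\sum_{j=1}^{n-h}\Big(1\{|X_j|>su_n,\ X_{j+h}\le b_h(u_n)y\}-P(|X_0|>su_n,\ X_h\le b_h(u_n)y)\Big).
$$
The main theorem of [1] (Theorem 2.5 in the arXiv version) states that $\mathbb I_n$ converges to the centred Gaussian process $\mathbb I$ with covariance $\mu(s\vee t,y\wedge z)$. It assumes that $\Psi_h$ is continuous, that an anticlustering condition holds up to lag $R_n$, and that
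$$
l_n\to\infty,\qquad l_n/R_n\to0,\qquad R_n\bar F(u_n)\to0,\qquad \frac n{R_n}\beta(l_n)\to0. \tag{1}
$$

Condition (1) is also the basic assumption of Drees and Rootzén [5], whose theory covers multivariate tail empirical processes and more general cluster functionals. See also [4, 7]. Under strong mixing, Rootzén [10] treated the univariate process, with moment restrictions on clusters.

For the ordinary empirical distribution function, $\sum\beta(j)<\infty$ suffices [3, 9]. Under strong mixing, the best result I know is Rio's [9, Chapter 7], stated for $\alpha(j)=O(j^{-a})$ with $a>1$. Bücher [2] extended it to the sequential process.

### New results

For each $n$, let $(\xi_j)=(\xi_{n,j})_{j\in\mathbb Z}$ be strictly stationary with values in $\mathbb R^d\cup\{\partial\}$ and with strong mixing coefficients $\alpha_n(j)$. The value $\partial$ marks a non-extreme observation, and functions on $\mathbb R^d$ are extended by $f(\partial)=0$. Put
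$$I_j=1\{\xi_j\ne\partial\},\qquad p=EI_0,\qquad k=np,$$
and assume $k\to\infty$. For $x\in T=(-\infty,\infty]^d$, let $f_x(y)=1\{y\le x\}$ and
$$
G_n(x)=k^{-1/2}\sum_{j=1}^n\big(f_x(\xi_j)-Ef_x(\xi_j)\big).
$$

Our first condition identifies the limit.

**(C)** For all $j\in\mathbb Z$ and $x,y\in T$, we have $p^{-1}\operatorname{cov}(f_x(\xi_0),f_y(\xi_j))\to\gamma_j(x,y)$. The marginal distribution functions of $\xi_0$ given $I_0=1$ converge uniformly to functions $F_1,\dots,F_d$.

Put $\rho(x,y)=\sum_c|F_c(x_c)-F_c(y_c)|$. The other two conditions involve real numbers $r_n\to\infty$ with $r_np\to0$.

**(S)** For every $K>0$, $\ \displaystyle\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac1p\sum_{\ell<j\le Kr_n}EI_0I_j=0$.

**(M)** $\ \displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\ n\sum_{j>Kr_n}\frac{\alpha_n(j)}{k+j^2}=0$.

Condition (S) is the usual anticlustering condition. Condition (M) is the new rate condition.

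**Theorem 1.** *Under (C), (S) and (M), $G_n$ is asymptotically uniformly $\rho$-equicontinuous. It converges weakly in $\ell^\infty(T)$ to a tight centred Gaussian process with covariance $\sum_{j\in\mathbb Z}\gamma_j(x,y)$.*

Extremal independence is not required in Theorem 1. In the CEV model, put
$$
\Delta_n=\sup_{s\ge s_0,\,y}\left|\frac{P(|X_0|>su_n,\ X_h\le b_h(u_n)y)}{\bar F(u_n)}-\mu(s,y)\right|.
$$
By Pólya's theorem, $\Delta_n\to0$ whenever $\Psi_h$ is continuous.

**Corollary 2.** *In the CEV model, suppose that $\Delta_n\to0$, $r_n\to\infty$ and $r_n\bar F(u_n)\to0$. Suppose that (S) holds for $I_j=1\{|X_j|>s_0u_n\}$, and that (M) holds for the strong mixing coefficients of $(X_j)$ and $k=n\bar F(u_n)$. Then $\mathbb I_n\Rightarrow\mathbb I$ in $\ell^\infty([s_0,\infty)\times(-\infty,\infty])$. If $\sqrt k\Delta_n\to0$, the sum of indicators may be centred at $k\mu(s,y)$ instead.*

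The next theorem shows that (M) cannot be weakened.

**Theorem 3.** *Let $p_n\in(0,1)$ and $k=np_n\to\infty$, and let $r_n\uparrow\infty$ with $r_np_n\downarrow0$. Let $a(j)\downarrow0$ be any sequence for which (M), with $a$ in place of $\alpha_n$, fails. Then there is a series in the CEV model such that, with $u_n=1/p_n$:*

1. *$\bar F(x)=1/x$ for $x\ge1$, and every $\Psi_h$ is continuous;*
2. *$\beta(j)\le a(j)$ for all $j\geq1$;*
3. *(S) holds for every $s_0\in(0,1)$;*
4. *$\mathbb I_n(1,\infty)$ does not converge in law to $\mathbb I(1,\infty)\sim N(0,1)$.*

Thus, for such thresholds and anticlustering scales, a bound $\alpha\le a$ guarantees the limit theorem **if and only if** $a$ satisfies (M). The same is true of a bound $\beta\le a$.

**Theorem 4.** *Let $(X_j)$ be a strictly stationary sequence in $\mathbb R^d$ with an arbitrary distribution function $F$. If $\sum_j\alpha(j)<\infty$, then $n^{-1/2}\sum_{j\le n}(1\{X_j\le x\}-F(x))$ converges weakly in $\ell^\infty(\mathbb R^d)$ to a tight centred Gaussian process with covariance $\sum_{j\in\mathbb Z}\operatorname{cov}(1\{X_0\le x\},1\{X_j\le y\})$.*

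The hypothesis of Theorem 4 is exactly Ibragimov's condition [6] for the central limit theorem for one bounded function.

### Comparison with [1]

Corollary 2 contains the theorem of [1]. Given (1), put $\varepsilon_n=n\beta(l_n)/R_n$ and $r_n=\max(l_n,R_n\sqrt{\varepsilon_n})$. Then $r_n=o(R_n)$, so anticlustering up to lag $R_n$ gives (S). Also $n\sum_{j>r_n}\alpha(j)/j^2\le2\sqrt{\varepsilon_n}$, which gives (M).

The gain is strict even for β-mixing series. Suppose anticlustering holds for all $r_n=o(n/k)$, as [1] verifies for stochastic volatility models.

* If $\beta(j)\asymp j^{-\theta}$, then (1) forces $k=o(n^{\theta/(1+\theta)})$.
* Corollary 2 allows **every** $k\to\infty$ with $k/n\to0$ as soon as $\alpha(j)=o(j^{-2})$. Indeed, $(n/k)\sum_{j>r_n}\alpha(j)\to0$ if $r_nk/n\to0$ slowly enough.
* This cannot be extended to $O(j^{-2})$. For $a(j)=j^{-2}$ and $k\ge n^{2/3}$, condition (M) fails for every $r_n=o(n/k)$, and Theorem 3 provides counterexamples.

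### Method

Strong mixing does not allow dependent blocks to be coupled with independent ones in total variation. We therefore truncate a dyadic chain so that each link is a sum of vectors with small *Euclidean* norm. A sparse random projection then reduces the maximum over a link to a single real sum, for which characteristic functions suffice.

Adaptive truncation in chaining is borrowed from [8, 3]. The use of random signs on partitions is borrowed from Rio [9], and the comparison of characteristic functions from [13].

## 2. Two deviation inequalities

For random elements $Z_1,\dots,Z_m$, write
$$\mathfrak a(Z)=\sum_{i=2}^m\alpha\big(\sigma(Z_1,\dots,Z_{i-1}),\sigma(Z_i)\big).$$
We use the standard bound $|EUV-EU\,EV|\le4\alpha(\sigma(U),\sigma(V))\|U\|_\infty\|V\|_\infty$, with constant $16$ for complex variables.

**Lemma 5.** *Let $Z_i$ be real, let $W=\sum Z_i$, and let $W^*$ be a sum of independent variables with the laws of the $Z_i$. Put $d(u)=|Ee^{\mathrm iuW}-Ee^{\mathrm iuW^*}|$. For all $\delta,\lambda>0$,*
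$$
d(u)\le16\,\mathfrak a(Z),\qquad d(u)\le16\delta|u|\,\mathfrak a(Z)+4\sum_iP(|Z_i|>\delta), \tag{2}
$$
*and, with an absolute constant $C_0$,*
$$
P(|W|\ge\lambda)\le C_0\Big(E\min\{|W^*/\lambda|^2,|W^*/\lambda|^4\}+\sup_{|u|\le2/\lambda}d(u)\Big). \tag{3}
$$

*Proof.* Telescoping gives $d(u)\le\sum_i|\operatorname{cov}(e^{\mathrm iu(Z_1+\dots+Z_{i-1})},e^{\mathrm iuZ_i})|$, which proves the first bound. For the second, replace $e^{\mathrm iuZ_i}$ by $e^{\mathrm iuZ_i}-1$ and split according to whether $|Z_i|\le\delta$.

Let $\phi(t)=\int_0^1(1-\cos ut)^2\,du$. Then $0\le\phi(t)\le\min(t^2,t^4)$. For $|t|\ge1$, Jensen's inequality gives $\phi(t)\ge(1-\sin t/t)^2\ge(1-\sin1)^2$. Since $(1-\cos z)^2=\frac32-2\cos z+\frac12\cos2z$,
$$|E\phi(W/\lambda)-E\phi(W^*/\lambda)|\le\tfrac52\sup_{|u|\le2/\lambda}d(u).$$
Markov's inequality gives (3). ∎

**Lemma 6.** *Let $A\ge1$ and $0<b\le1$. Let $Y_1,\dots,Y_m$ be centred random vectors $Y_i=(Y_i(B))_B$, indexed by a finite set, such that*
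$$
\mathfrak a(Y)\le A,\qquad \|Y_i\|_2^2\le Ab\ \text{ a.s.},\qquad \sum_iE\|Y_i\|_2^2\le A,\qquad \max_B\sum_iEY_i(B)^2\le Ab .
$$
*Then, for $0<\lambda\le1$ and with $C$ depending only on $A$,*
$$P\Big(\Big\|\sum_iY_i\Big\|_\infty\ge\lambda\Big)\le C\lambda^{-4}b^{1/10}.$$

*Proof.* Put $\eta=b^{1/10}$ and $\delta=b^{1/5}$. Independently of everything else, let the $\epsilon_B$ be i.i.d., equal to $\pm1$ with probability $\eta/2$ each and to $0$ otherwise. For every fixed vector $z$,
$$
P(|\langle\epsilon,z\rangle|\ge\|z\|_\infty)\ge\eta/2,\qquad E\langle\epsilon,z\rangle^4\le\eta\|z\|_4^4+3\eta^2\|z\|_2^4. \tag{4}
$$
For the first bound, condition on all coordinates of $\epsilon$ except one at which $|z_B|$ is maximal. At least one of the two nonzero values of that coordinate works. The second bound follows by expansion.

Put $Z_i=\langle\epsilon,Y_i\rangle$. By (4),
$$
\sum_iP(|Z_i|>\delta)\le4\eta\delta^{-4}\sum_iE\|Y_i\|_2^4\le4A^2\eta b\delta^{-4}\le4A^2\eta^2 .
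$$

Let $V$ be a sum of independent vectors with the laws of the $Y_i$, and put $\sigma_B^2=\sum_iEY_i(B)^2$. Then
$$
E\|V\|_4^4\le\sum_B(3\sigma_B^4+Ab\,\sigma_B^2)\le4A^2b,
$$
$$
E\|V\|_2^4\le3\Big(\sum_iE\|Y_i\|_2^2\Big)^2+\sum_iE\|Y_i\|_2^4\le4A^2 .
$$
Hence $E\langle\epsilon,V\rangle^4\le16A^2\eta^2$.

Apply (3) and the second bound in (2) conditionally on $\epsilon$, and then average over $\epsilon$. Since $\delta=\eta^2$,
$$
\frac\eta2P\Big(\Big\|\sum_i Y_i\Big\|_\infty\ge\lambda\Big)\le P\Big(\Big|\sum_i Z_i\Big|\ge\lambda\Big)\le C\big(\lambda^{-4}\eta^2+\lambda^{-1}\delta+\eta^2\big)\le 3C\lambda^{-4}\eta^2 .
$$
Divide by $\eta/2$. ∎

## 3. An oscillation inequality for random measures

**Proposition 7.** *Let $A\ge1$ and let $q\ge1$ be an integer. Let $\zeta_1,\dots,\zeta_m$ be identically distributed nonnegative random measures on $\mathbb R^d$ such that*
$$
\zeta_i(\mathbb R^d)\le2^{-q/4},\qquad \mathfrak a(\zeta)\le A,\qquad \sup_{|f|\le1}m\operatorname{Var}\zeta_1(f)\le A .
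$$
*Put $S(x)=\sum_i(\zeta_i(f_x)-E\zeta_i(f_x))$. There is a deterministic partition of $T$ into at most $2^{qd}+1$ cells such that*
$$
P\Big(\sup_{x,y\text{ in the same cell}}|S(x)-S(y)|>C/q\Big)\le C/q,
$$
*where $C$ depends only on $A$ and $d$.*

*Proof.* Write $\nu=E\zeta_1$, $\bar\zeta_i=\zeta_i-\nu$, $v(B)=m\operatorname{Var}\zeta_1(B)$ and $A'=1+A$. We may assume $\nu\ne0$. By enlarging $C$, we may also assume that
$$A'2^{-\ell}\le\tfrac12\,2^{-\ell/4}\qquad\text{for all }\ell\ge q.$$
Apply the variance hypothesis to $f=\sum_B\pm1_B$ and average over independent signs. This gives
$$
\sum_Bv(B)\le A\quad\text{for every finite disjoint family of Borel sets.} \tag{5}
$$

**Step 1: choice of coordinates.** Let $\Phi_c$ be the marginal distribution functions of $\nu/\nu(\mathbb R^d)$. Replace $\zeta_i$ by the image of $\zeta_i\otimes\mathrm{Leb}_{(0,1)}$ under
$$(y,w)\mapsto u=\big(\Phi_c(y_c-)+w(\Phi_c(y_c)-\Phi_c(y_c-))\big)_{c\le d}.$$
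This is the distributional transform [11]. Under the normalised measure $\nu\otimes\mathrm{Leb}$, each $u_c$ is uniform and $\Phi_c^{-1}(u_c)=y_c$ almost everywhere. So, almost surely and for all $x$, the old process at $x$ equals the new process at $(\Phi_c(x_c))_c$. The hypotheses are preserved. We may therefore assume that the measures live on $(0,1]^d$ and that $\nu\{y:y_c\in J\}\le|J|$ for every interval $J$.

Let $w_c(J)$ be the supremum of $\sum_Bv(B)$ over finite disjoint families of Borel subsets of $\{y:y_c\in J\}$. Put $H_c(t)=w_c((0,t])$, which is at most $A$ by (5). For $s<t$,
$$
w_c((s,t])\le H_c(t)-H_c(s),\qquad \sqrt{H_c(t)}\le\sqrt{H_c(s)}+\sqrt{w_c((s,t])}.
$$
The first inequality follows by joining families, and the second by splitting each set in two and using Minkowski's inequality. Moreover $w_c(J)\le mE(\zeta_1\{y:y_c\in J\})^2\le m|J|$. Hence $H_c$ is continuous.

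Now change the $c$-th coordinate by the homeomorphism $t\mapsto(t+H_c(t))/(1+H_c(1))$. In the new coordinates, a *slab of level $\ell$* is a set $\{y:y_c\in J\}$, where $J$ is a left-open dyadic interval of length $2^{-\ell}$. By construction,
$$
\nu(B)\le A'2^{-\ell}\ \text{ and }\ v(B)\le A'2^{-\ell}\quad\text{for every Borel set $B$ inside a slab of level }\ell. \tag{6}
$$
The cells are the $2^{qd}$ dyadic cubes of level $q$, together with the set of points having a zero coordinate. On the last set $S=0$.

**Step 2: stopping.** Call a slab $\Sigma$ of level $\ell$ *heavy for $i$* if $\zeta_i(\Sigma)>2^{-\ell/4}$. This is possible only if $\ell>q$. By (6), a heavy slab satisfies
$$
\bar\zeta_i(\Sigma)\ge\tfrac12\,2^{-\ell/4},\qquad \zeta_i(\Sigma)+\nu(\Sigma)\le3\bar\zeta_i(\Sigma)\le6\cdot2^{\ell/4}\,\bar\zeta_i(\Sigma)^2. \tag{7}
$$

Fix an integer $Q>q$ with $m2^{-Q}\le2^{-q}$. For $x\in(0,1]^d$, let $\tau_{ic}(x)$ be the minimum of $Q$ and the first level at which the slab in direction $c$ containing $x$ is heavy for $i$. Define $x^{i,-}\le x\le x^{i,+}$ by taking, in coordinate $c$, the endpoints of the dyadic interval of level $\tau_{ic}(x)$ containing $x_c$. Put
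$$S^\pm(x)=\sum_i\bar\zeta_i((0,x^{i,\pm}]).$$
Since the $\zeta_i$ are nonnegative,
$$
S^-(x)-R\le S(x)\le S^+(x)+R,\qquad R=A'\sup_x\sum_{i,c}2^{-\tau_{ic}(x)}. \tag{8}
$$

Let $N_\ell$ be the number of pairs $(i,\Sigma)$ such that $\Sigma$ has level $\ell$ and is heavy for $i$. By (5), (7) and Chebyshev's inequality, $EN_\ell\le4dA\,2^{\ell/2}$. Therefore
$$
ER\le A'\Big(dm2^{-Q}+\sum_{\ell>q}2^{-\ell}EN_\ell\Big)\le C2^{-q/2}. \tag{9}
$$

For fixed $x$, the difference $|S^\pm(x)-S(x)|$ is at most the sum, over $i$ and $c$, of the $(\zeta_i+\nu)$-mass of the stopping slab. Each direction and level has just one slab containing $x$. Since $ES(x)=0$, (6) and (7) give
$$
|ES^\pm(x)|\le2dA'm2^{-Q}+6dA'\sum_{\ell>q}2^{\ell/4}2^{-\ell}\le C2^{-q/2}. \tag{10}
$$

**Step 3: the links of the chain.** For $\mathbf l\in\{0,\dots,Q\}^d$, let $|\mathbf l|=\max_cl_c$. Let $\mathcal D_{\mathbf l}$ be the partition of $(0,1]^d$ into dyadic boxes with side lengths $2^{-l_c}$. Call $B\in\mathcal D_{\mathbf l}$ *alive for $i$* if, for each $c$, no slab in direction $c$ of level less than $l_c$ that contains $B$ is heavy for $i$. Put
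$$
Y_i(B)=\bar\zeta_i(B)\,1\{B\text{ is alive for }i\},\qquad M_{\mathbf l}=\max_{B\in\mathcal D_{\mathbf l}}\Big|\sum_i\big(Y_i(B)-EY_i(B)\big)\Big|.
$$

Suppose $\ell=|\mathbf l|\ge q$, and let $b=2^{-\ell/4}$. An alive box lies in a slab of level $\ell-1$ that is not heavy. Together with (6), this gives $|Y_i(B)|\le2b$. Since $\sum_B|Y_i(B)|\le2$, we obtain $\|Y_i\|_2^2\le4b$. Moreover $\sum_iEY_i(B)^2\le v(B)$.

By (5) and (6), Lemma 6 applies to the vectors $Y_i-EY_i$, with constant $16+A'$. Thus
$$P(M_{\mathbf l}\ge\ell^{-d-1})\le C\ell^{4d+4}2^{-\ell/40}.$$
There are at most $d(\ell+1)^{d-1}$ indices with $|\mathbf l|=\ell$. A union bound gives
$$
P(M>C/q)\le C/q,\qquad\text{where } M=\sum_{|\mathbf l|\ge q}M_{\mathbf l}. \tag{11}
$$

**Step 4: summing the chain.** For $t\in(0,1]$, let $(t_\ell^-,t_\ell^+]$ be the dyadic interval of level $\ell$ containing $t$. Put
$$e_{0,t}^\pm=1_{(0,t_0^\pm]},\qquad e_{\ell,t}^\pm=1_{(0,t_\ell^\pm]}-1_{(0,t_{\ell-1}^\pm]}\quad(\ell\ge1).$$
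Each $e^\pm_{\ell,t}$ is either zero or, up to sign, the indicator of a dyadic interval of level $\ell$. For $\ell\geq1$, the parent of that interval contains $t$. We have
$$
1_{(0,x^{i,\pm}]}(y)=\sum_{\mathbf l}\ \prod_{c=1}^d1\{l_c\le\tau_{ic}(x)\}\,e^\pm_{l_c,x_c}(y_c).
$$
The function $\prod_ce^\pm_{l_c,x_c}(y_c)$ equals $\sigma_{\mathbf l}1_{B_{\mathbf l}}(y)$, with nonrandom $\sigma_{\mathbf l}\in\{0,\pm1\}$ and $B_{\mathbf l}\in\mathcal D_{\mathbf l}$. When $\sigma_{\mathbf l}\neq0$, the event that $l_c\le\tau_{ic}(x)$ for all $c$ is exactly the event that $B_{\mathbf l}$ is alive for $i$. Hence
$$S^\pm(x)=\sum_{\mathbf l}\sigma_{\mathbf l}\sum_iY_i(B_{\mathbf l}).$$

Let $x_q^-$ and $x_q^+$ be the lower and upper corners of the cell containing $x$. All boxes with $|\mathbf l|\le q$ are alive, so their terms add up to the centred variable $S(x_q^\pm)$. Therefore
$$
|S^\pm(x)-ES^\pm(x)-S(x_q^\pm)|\le M .
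$$

Finally, pass from $x_q^-$ to $x_q^+$ one coordinate at a time. Each of the $d$ increments is the $\sum_i\bar\zeta_i$-measure of a box with one dyadic side of level $q$. Expanding its other sides as above gives
$$|S(x_q^+)-S(x_q^-)|\le d\sum_{|\mathbf l|=q}M_{\mathbf l}\le dM.$$
Together with (8) and (10), this yields
$$\sup_x|S(x)-S(x_q^-)|\le(d+1)M+R+C2^{-q/2}.$$
The proposition follows from (9), (11) and Markov's inequality. ∎

## 4. The limit theorems

Return to the array $(\xi_j)$, and put
$$\Gamma_n(j)=p^{-1}\sup_{|f|,|g|\le1}|\operatorname{cov}(f(\xi_0),g(\xi_j))|.$$

**Proposition 8.** *Assume (C). Suppose there are positive integers $l=l_n$ and $L=L_n$ such that, with $N=I_1+\dots+I_L$:*

* **(B1)** *$l/L\to0$, $L/n\to0$ and $n\alpha_n(l)/L\to0$;*
* **(B2)** *$\lim_{\ell}\limsup_n\sum_{\ell<j\le L}\Gamma_n(j)=0$;*
* **(B3)** *$E[N^21\{N>\varepsilon\sqrt k\}]=o(Lp)$ for every $\varepsilon>0$.*

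*Then the conclusion of Theorem 1 holds.*

*Proof.* For $t\le L$, $|f|\le1$ and any $\ell$,
$$
\frac1{tp}\operatorname{Var}\sum_{j=1}^tf(\xi_j)\le\frac{2\ell+1}pEf(\xi_0)^2+2\sum_{\ell<j\le L}\Gamma_n(j). \tag{12}
$$
By (B2), the left side is bounded uniformly in $t$ and $f$ for large $n$. By (B3), $Lp=EN\le\varepsilon\sqrt k+o(Lp)$ for every $\varepsilon>0$, so $Lp=o(\sqrt k)$.

Split $\{1,\dots,n\}$ into blocks of length $L$. The incomplete last block contributes at most $2Lp/\sqrt k\to0$ in expected supremum norm, and we discard it.

*Finite-dimensional convergence.* Let $f$ be a linear combination of the $f_x$, scaled so that $|f|\le1$. Split each block into a long part of length $L-l$ and a short part of length $l$. By (2) and (B1), we may treat the long parts as independent when computing the limit law of their sum. The same holds for the short parts.

By (12), the independent short parts have total normalised variance $O(l/L)\to0$. By (C) and (B2), the total normalised variance of the independent long parts converges to the value given by $\sum_j\gamma_j$. Each long part contributes at most $N/\sqrt k$ in absolute value before centring, where $N$ is the count in its block, and $EN/\sqrt k\to0$. So (B3) gives Lindeberg's condition. The Cramér–Wold device completes this step.

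*Equicontinuity.* We treat the odd and the even blocks separately. Let $m$ be the number of blocks of the chosen parity, and let $N_i$ be the sum of the $I_j$ over the $i$-th of them. Fix $q$ and define
$$
\zeta_i(f)=k^{-1/2}\,1\{N_i\le2^{-q/4}\sqrt k\}\sum_{j\in\text{block }i}f(\xi_j).
$$
By (B3),
$$
\frac mkE[N^21\{N>2^{-q/4}\sqrt k\}]\to0,\qquad\text{and hence}\qquad \frac m{\sqrt k}E[N1\{N>2^{-q/4}\sqrt k\}]\to0. \tag{13}
$$
So the truncation changes the centred process by $o_P(1)$ in supremum norm.

By (B1), $\mathfrak a(\zeta)\to0$. By (12) and (13), Proposition 7 applies for all $n\ge n_0(q)$, with a constant $A$ that does not depend on $q$. Let $S_n$ be the resulting process, and let $O_n$ be its largest oscillation within a cell.

By (C), $p^{-1}E(f_x-f_y)^2(\xi_0)\le\rho(x,y)+o(1)$, uniformly in $x,y$. Hence (12), (13) and (B2) give
$$\lim_{\delta\to0}\limsup_n\sup_{\rho(x,y)<\delta}m\operatorname{Var}\zeta_1(f_x-f_y)=0.$$
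By (3) and the first bound in (2), for each $\varepsilon>0$,
$$
\lim_{\delta\to0}\limsup_n\sup_{\rho(x,y)<\delta}P(|S_n(x)-S_n(y)|>\varepsilon)=0. \tag{14}
$$

For each pair of cells containing two points at $\rho$-distance less than $\delta$, choose one such pair of points. This gives at most $(2^{qd}+1)^2$ pairs, and
$$
\sup_{\rho(x,y)<\delta}|S_n(x)-S_n(y)|\le2O_n+\max_{\text{chosen }(x,y)}|S_n(x)-S_n(y)|.
$$
By Proposition 7 and (14),
$$\lim_{\delta\to0}\limsup_nP\Big(\sup_{\rho(x,y)<\delta}|S_n(x)-S_n(y)|>3C/q\Big)\le C/q.$$
Since $q$ is arbitrary, $G_n$ is asymptotically uniformly equicontinuous. The space $(T,\rho)$ is totally bounded, so equicontinuity and finite-dimensional convergence give weak convergence to a tight limit [12, Theorems 1.5.4 and 1.5.7]. ∎

### Proof of Theorem 1

Write $r=r_n$ and $D_n(t)=n\sum_{j>t}\alpha_n(j)/(k+j^2)$. By (M), $D_n(t_n)\to0$ whenever $t_n/r\to\infty$. Since $\alpha_n$ is nonincreasing, for every positive integer $t$,
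$$
n\alpha_n(2t)\le D_n(t)\,(k+4t^2)/t. \tag{15}
$$
By the subsequence principle, we may assume that either $\liminf r/\sqrt k>0$ or $r/\sqrt k\to0$.

By (S) and $r\to\infty$, we have $p^{-1}\sum_{r<j\le Kr}EI_0I_j\to0$ for each $K$. A diagonal argument gives integers $R=R_n$ with $R/r\to\infty$, $Rp\to0$ and
$$
\lim_\ell\limsup_np^{-1}\sum_{\ell<j\le R}EI_0I_j=0. \tag{16}
$$
If $r/\sqrt k\to0$, we also arrange that $R/\sqrt k\to0$. Since $\Gamma_n(j)\le p^{-1}EI_0I_j+p$, condition (B2) holds with $R$ in place of $L$.

*Case 1: $\liminf r/\sqrt k>0$.* Take $L=R$, $t=\lceil\sqrt{rR}\rceil$ and $l=2t$. Eventually $k\le t^2$ and $t\le L$, so (15) gives $n\alpha_n(l)/L\le5D_n(t)\to0$. Thus (B1) and (B2) hold.

Among $N$ distinct integers, at least $N(N-2\ell-1)$ ordered pairs are at distance greater than $\ell$. Consequently,
$$
E[N^21\{N\ge4\ell+2\}]\le4L\sum_{\ell<j\le L}EI_0I_j .
$$
Since $k\to\infty$, (16) gives (B3).

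*Case 2: $r/\sqrt k\to0$.* Put
$$
\eta=\max\{D_n(R)^{1/4},(R/\sqrt k)^{1/2}\}\to0,\qquad t=\lceil\eta^2\sqrt k\rceil,\qquad l=2t,\qquad L=\lceil\eta\sqrt k\rceil .
$$
Then $t\ge R$, and (15) gives $n\alpha_n(l)/L\le2D_n(R)/\eta^3\le2\eta$ for large $n$. So (B1) holds.

Since $N\le L=o(\sqrt k)$, (B3) is trivial. Finally,
$$\sum_{R<j\le L}\Gamma_n(j)\le\frac{4n}k\sum_{R<j\le L}\alpha_n(j)\le8D_n(R)\to0,$$
which gives (B2).

In both cases Proposition 8 applies. ∎

### Proof of Corollary 2

Let $\xi_j=(-|X_j|/u_n,\ X_{j+h}/b_h(u_n))$ if $|X_j|>s_0u_n$, and $\xi_j=\partial$ otherwise. The expected number of extreme observations is $k'=n\bar F(s_0u_n)\sim s_0^{-\tau}k$. We have $\alpha_n(j)\le\alpha(j-h)$ for $j>h$. So (S) and (M) hold for this array.

Extremal independence gives $\gamma_j=0$ for $j\ne0$. Regular variation and $\Delta_n\to0$ give the rest of (C), with $F_1$ continuous and
$$\gamma_0\big((-s,y),(-t,z)\big)=s_0^{\tau}\,\mu(s\vee t,y\wedge z)\qquad(s,t\ge s_0).$$

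Up to a uniform error $O(k^{-1/2})$, $\mathbb I_n(s,y)$ equals $\sqrt{k'/k}\,\lim_{t\downarrow s}G_n(-t,y)$. By equicontinuity and the continuity of $F_1$, this limit differs from $G_n(-s,y)$ by $o_P(1)$, uniformly in $(s,y)$. Theorem 1 gives the first claim. Changing the centring costs at most $\sqrt k\Delta_n+o(1)$. ∎

### Proof of Theorem 4

Take $\xi_j=X_j$, so that $p=1$ and $k=n$. Condition (C) is trivial, and (B2) follows from $\Gamma_n(j)\le4\alpha(j)$.

Since $\alpha$ is nonincreasing and summable, $\delta_n=\sup_{j\ge n^{1/4}}j\alpha(j)\to0$. Put
$$\eta=\max(\delta_n^{1/4},n^{-1/8}),\qquad l=\lceil\eta^2\sqrt n\rceil,\qquad L=\lceil\eta\sqrt n\rceil.$$
Then $n\alpha(l)/L\le\delta_n/\eta^3\le\eta$ and $L=o(\sqrt n)$. So (B1) and (B3) hold, and Proposition 8 applies. ∎

## 5. Necessity: proof of Theorem 3

We plant rare arithmetic progressions of large values in an independent sequence. They are too spread out to violate anticlustering, but they add fluctuations of order $\sqrt k$ to the number of exceedances.

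**Step 1: parameters.** Since (M) fails, there is $\theta>0$ such that, for every $K$,
$$n\sum_{j>Kr_n}\frac{a(j)}{k+j^2}\ge\theta\quad\text{for infinitely many }n.$$
In particular, $a$ is positive. For each *stage* $s\ge1$, choose such an $n=n_s$ for $K=2^{s+1}$, and put $\pi_s=p_{n_s}$. Let $L_s^-$ and $m_s$ be the powers of two with
$$2^sr_{n_s}<L_s^-\le2^{s+1}r_{n_s},\qquad \tfrac12\sqrt{n_s\pi_s}<m_s\le\sqrt{n_s\pi_s}.$$
Let $L_s^+=\max(L_s^-,m_s)$, and let $\mathcal L_s$ be the set of powers of two in $[L_s^-,L_s^+]$. Taking each $n_s$ large enough, we ensure that
$$
\pi_1\le\tfrac12,\quad \pi_{s+1}\le\pi_s^3,\quad \min(L_s^-,m_s)\ge2^{s+1},\quad L_s^+\le \tfrac12 n_s,\quad a(L_{s+1}^-)\le\tfrac12a(L_s^+). \tag{17}
$$
The last condition makes the sets $\mathcal L_s$ disjoint.

Fix a stage $s$, with $n=n_s$ and $k=n\pi_s$. Put $m(L)=\min(L,m_s)$ and $\psi(L)=m(L)^2/(Lk)$. For $L\in\mathcal L_s$, put $w_L=a(L)-a(2L)$, except that $w_{L_s^+}=a(L_s^+)$.

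We have $\psi(L)\ge\frac14L/(k+L^2)$. Along powers of two, $\psi$ doubles at each step within $\mathcal L_s$ and halves at each step beyond $L_s^+$. Also $a(L)=\sum_{L'\in\mathcal L_s,\,L'\ge L}w_{L'}$ for $L\in\mathcal L_s$. Summing over powers of two, we get
$$
\theta\le4n\sum_{L\ge L_s^-}a(L)\psi(L)\le8n\sum_{L\in\mathcal L_s}a(L)\psi(L)\le16n\sum_{L\in\mathcal L_s}w_L\psi(L).
$$
So, with $v=\min(\theta/64,1/2)$, we can choose numbers $q_L$ such that
$$
0\le q_L\le\frac{w_L}{4L},\qquad \sum_{L\in\mathcal L_s}q_L\,m(L)^2=v\pi_s. \tag{18}
$$
In particular $q_L\le1/2$.

**Step 2: the process.** For $L\in\mathcal L_s$ and $i\in\mathbb Z$, the *episode* $e=(L,i)$ of stage $s$ is the progression
$$\{i+tL/m(L):\ t=0,\dots,m(L)-1\}.$$
Activate the episodes independently, with probabilities $q_e=q_L$. The expected number of active episodes of stage $s$ containing a given site is
$$\lambda_s=\sum_{L\in\mathcal L_s}q_L\,m(L)\le2^{-s-1}\pi_s.$$
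Let $J_j$ be the largest stage of an active episode containing $j$, with $J_j=0$ if there is none. It is finite almost surely. Put $h_s=P(J_0=s)$, so that $h_s\le\lambda_s$ for $s\ge1$ and $h_0\ge1/2$.

Define probability densities on $(0,1)$ by
$$
g_s=\pi_s^{-1}1_{(0,\pi_s)}\quad(s\ge1),\qquad g_0=h_0^{-1}\Big(1-\sum_{s\ge1}h_sg_s\Big)\in[\tfrac12,2],
$$
and let $\Phi_s$ be their distribution functions. Take independent uniform variables $V_j$ and independent fair signs $\varepsilon_j$, all independent of the episodes. Set
$$U_j=\Phi_{J_j}^{-1}(V_j),\qquad X_j=\varepsilon_j/U_j.$$
The sequence $(X_j)$ is stationary and $U_0$ is uniform. Hence $\bar F(x)=1/x$ for $x\ge1$.

Given $U_0=u$ and $\varepsilon_0$, the law of $(X_1,\dots,X_h)$ is
$$\sum_{s\ge0}g_s(u)\,P\big(J_0=s,\ (X_1,\dots,X_h)\in\cdot\,\big).$$
Since $\sum_{s\ge1} h_s/\pi_s<\infty$, dominated convergence shows that, as $u\downarrow0$, this converges in total variation to an absolutely continuous probability law. This gives the conditional limits with $b_h\equiv1$ and continuous $\Psi_h$. It also gives extremal independence, and proves item 1.

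**Step 3: mixing.** Delete all episodes that start at a time $i\le0$. The resulting sequence on $[1,\infty)$ is independent of $(X_t)_{t\le0}$. It differs from $X$ on $[j,\infty)$ with probability at most
$$
\sum_{L>j}q_LL\le\frac14\sum_{s:\,L_s^+>j}a(j\vee L_s^-)\le\frac{a(j)}2,
$$
by (17) and (18). By the triangle inequality for total variation, $\beta(j)$ is at most twice this probability. This proves item 2.

**Step 4: anticlustering.** For $s\geq1$, let $\chi_s(j)$ be the expected number of active episodes of stage $s$ that contain both $0$ and $j$. By (18), for $R>0$,
$$
\sum_{1\le j\le R}\chi_s(j)\le\sum_{L\in\mathcal L_s}q_L\,m(L)\,\frac{R\,m(L)}L\le\frac{2^{-s}R\,\pi_s}{r_{n_s}} .
$$
With $\lambda_0=1$ and $\chi_0=0$, independence of the episodes gives
$$P(J_0=s,\ J_j=t)\le\lambda_s\lambda_t+1\{s=t\}\chi_s(j).$$
Also $\sum_{s\ge0}\lambda_s\Phi_s(z)\le3z$. Hence, for $j\ge1$,
$$P(U_0<z,\ U_j<z)\le9z^2+\sum_{s\ge1}\chi_s(j)\min(1,z/\pi_s)^2.$$
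Taking $z=p_n/s_0$, we obtain
$$
\frac1{p_n}\sum_{1\le j\le Kr_n}P(U_0<z,\ U_j<z)\le\frac K{s_0^2}\Big(9r_np_n+\sum_{s\ge1}2^{-s}\,\frac{r_n\pi_s}{r_{n_s}p_n}\min(1,p_n/\pi_s)^2\Big).
$$
For $n<n_s$, the factor multiplying $2^{-s}$ is at most $1$, because $r_n$ is nondecreasing and $p_n$ is nonincreasing. For $n\ge n_s$ it equals $r_np_n/(r_{n_s}\pi_s)$, which is at most $1$ and tends to $0$ as $n\to\infty$. Dominated convergence proves item 3.

**Step 5: failure of the limit theorem.** Let $n=n_s$ and $k=n\pi_s$, with $s\to\infty$. Given the episodes, $N=\sum_{j\le n}1\{U_j<\pi_s\}$ is a sum of independent Bernoulli variables with means $z_j=\Phi_{J_j}(\pi_s)$. We have $Ez_j=\pi_s$, and
$$z_j=1\ \text{ if }J_j\ge s,\qquad z_j\le\eta_s:=2\pi_s/\pi_{s-1}\ \text{ if }J_j<s.$$
Write $|e|_n$ for the number of points of the episode $e$ in $[1,n]$. Put
$$\Lambda=\sum_{j\le n}z_j,\qquad H=\sum_{e\text{ active of stage }s}|e|_n .$$
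By (18), $\sum_{e\text{ of stage }t}q_e|e|_n^2\le nv\pi_t$ for every $t$.

We claim that $\operatorname{Var}(\Lambda-H)=o(k)$. The Efron–Stein inequality gives $\operatorname{Var}(\Lambda-H)\le\sum_eq_eED_e^2$, where $D_e$ is the change in $\Lambda-H$ when $e$ is switched from inactive to active. There are three cases.

* If $e$ has stage greater than $s$, then $|D_e|\le|e|_n$. These episodes contribute at most $n\sum_{t>s}\pi_t=o(k)$.
* If $e$ has stage less than $s$, then $|D_e|\le\eta_s|e|_n$. These episodes contribute at most $n\eta_s^2\le4k\pi_{s-1}=o(k)$.
* If $e$ has stage $s$, then $|D_e|=\sum_{j\in e\cap[1,n]}z_j'$, where $z_j'\le z_j$ is the value with $e$ inactive. So $ED_e^2\le\pi_s|e|_n^2$, and these episodes contribute at most $\pi_sk=o(k)$.

This proves the claim.

The variable $H$ is a sum of independent terms bounded by $\sqrt k$. For each $L\in\mathcal L_s$, at least $n/2$ episodes $(L,i)$ lie inside $[1,n]$. Hence
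$$vk/4\le\operatorname{Var}H\le vk,\qquad E(H-EH)^4\le3v^2k^2+vk^2.$$
By the Paley–Zygmund inequality, $(H-EH)/\sqrt k$ does not tend to $0$ in probability. By the claim, neither does $(\Lambda-k)/\sqrt k$, although $\Lambda/k\to1$ in probability.

Finally, $E\sum_{j\le n} z_j^2\le n\sum_{t\ge s}\lambda_t+\eta_sk=o(k)$. So the conditional variance of $N$, divided by $k$, tends to $1$ in probability. Lyapunov's theorem, applied conditionally on the episodes, gives
$$
Ee^{\mathrm iu(N-k)/\sqrt k}=e^{-u^2/2}\,Ee^{\mathrm iu(\Lambda-k)/\sqrt k}+o(1).
$$
If $(N-k)/\sqrt k$ converged in law to $N(0,1)$, then $(\Lambda-k)/\sqrt k$ would tend to $0$ in probability, a contradiction. Since $\mathbb I_n(1,\infty)=(N-k)/\sqrt k+O(k^{-1/2})$, item 4 follows. ∎
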